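\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dm}{\mathbin{\dot{-}}}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\PMTL}{\Pi\mathrm{MTL}}
\newcommand{\Epi}{\operatorname{Epi}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\od}{\operatorname{od}}

\begin{document}

\begin{frontmatter}

\title{Amalgamation in varieties of cancellative residuated lattices}
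\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that exactly two varieties of commutative integral semilinear cancellative residuated lattices have the Amalgamation Property (AP): the trivial variety and the variety of cancellative hoops.
Consequently, classical logic and product logic are the only consistent axiomatic extensions of $\PMTL$ with deductive interpolation.
The proof combines two obstructions.
Uniqueness of square roots forces the residual to commute with squaring.
Under this identity, AP produces all finite lexicographic powers of the natural numbers from any chain that is not a hoop.
The variety generated by these powers contains a V-formation whose two targets insert new levels that cannot be ordered.
Together with a third obstruction for noncommutative algebras, the square-root argument also shows that AP fails for cancellative residuated lattices under every combination of commutativity, integrality and semilinearity.
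On the positive side, integrality cannot be dropped from the classification.
Using pushouts of ordered vector spaces with $p$-adic seminorms, we construct continuum many varieties of commutative semilinear cancellative residuated lattices with AP.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:introduction}

Cancellative residuated lattices generalize both lattice-ordered groups and their negative cones.
Their systematic study began in \cite{Bahls}, and Montagna and Tsinakis represented the commutative ones as submonoids of abelian lattice-ordered groups determined by a conucleus \cite{MontagnaTsinakis}.
They enter many-valued logic through $\PMTL$, the cancellative extension of monoidal t-norm logic introduced by H\'ajek \cite{Hajek}; see also \cite{Horcik,MNH}.

For varieties of commutative residuated lattices, with or without a falsum constant, the Amalgamation Property (AP) is equivalent to deductive interpolation for the associated logic \cite{MMT,MPT}.
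This equivalence has motivated a long series of results.
Abelian lattice-ordered groups have AP \cite{Pierce}, and so do cancellative hoops and product algebras \cite{Montagna,MMT}.
It fails for MTL-algebras and for commutative semilinear residuated lattices \cite{GiustariniUgolini,FSsurvey}, and for residuated lattices in general \cite{JipsenSantschi}.
These last failures are witnessed by finite algebras, whereas a nontrivial cancellative residuated lattice is infinite.

The closest earlier result is the theorem of Gil-F\'erez, Ledda and Tsinakis that the variety of all semilinear cancellative residuated lattices fails AP \cite{GLT}.
It does not decide the commutative case.
The survey of Fussner and Santschi places the remaining open questions of the semilinear theory mainly in the cancellative setting \cite{FSsurvey}; see also the lectures \cite{FussnerLectures}.
To our knowledge, AP has been open for commutative cancellative residuated lattices, with or without integrality and semilinearity, and for $\PMTL$-algebras.
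We answer these questions and determine all integral commutative semilinear cancellative varieties with AP.

Our method comes from Jenei's work on odd and even involutive chains \cite{Jenei}, where amalgamation is examined on the ordered groups that represent a chain.
Two of his obstructions are relevant here.
In one, torsion-freeness identifies two halves of a common element, although only one of them belongs to a distinguished subgroup.
In the other, the targets insert new layers for which every relative position is contradictory.
A cancellative chain has no nontrivial idempotents and hence no skeleton of layers in his sense.
We use instead the position of the chain inside its group of differences, together with the archimedean classes of that group.

The first obstruction concerns roots, which are also a traditional source of non-amalgamation for ordered groups \cite{GSW}.
We show that in a commutative cancellative variety with AP, all integral members satisfy $x^2\to y^2=(x\to y)^2$ (Theorem~\ref{thm:roots}).
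Semilinearity is not needed for this.

The second obstruction concerns inserted levels.
No semilinear variety with AP contains all the lexicographic powers $\N^n$ (Theorem~\ref{thm:levels}).
These powers satisfy the preceding identity, so the first obstruction does not detect them.

The third obstruction applies without commutativity.
It is a V-formation of integral chains with no amalgam even among cancellative monoids (Theorem~\ref{thm:malcev}).
The first and third obstructions show that all eight varieties obtained from cancellativity by adding some of commutativity, integrality and semilinearity fail AP (Corollary~\ref{cor:eight}).

To pass from counterexamples to a classification, we use AP as a means of construction.
Starting from one integral commutative cancellative chain that is not a hoop, repeated amalgamation produces every $\N^n$, and the second obstruction then applies.
Hence cancellative hoops form the only nontrivial integral commutative semilinear cancellative variety with AP (Theorem~\ref{thm:classification}).
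This determines the extensions of $\PMTL$ with deductive interpolation (Corollary~\ref{cor:pmtl}).

Without integrality there is a large positive regime.
To every set of primes we attach a different variety of commutative semilinear cancellative residuated lattices with AP (Theorem~\ref{thm:continuum}).
As in the positive theorem of \cite{Jenei}, the amalgams are ordered pushouts of divisible groups.
Continuum many varieties with AP are known in other settings, for example among idempotent semilinear residuated lattices \cite{FMS}.

Section~\ref{sec:preliminaries} sets up the notation and the representation of chains.
The three obstructions occupy Section~\ref{sec:negative}, and the classification is proved in Section~\ref{sec:classification}.
Section~\ref{sec:pushouts} contains the pushout construction, which Section~\ref{sec:positive} turns into the positive theorem.
Section~\ref{sec:consequences} collects the consequences for the principal varieties and their logics.

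\section{Preliminaries}\label{sec:preliminaries}

\subsection{Algebraic setting}

A \emph{residuated lattice} is an algebra $(A,\wedge,\vee,\cdot,\backslash,/,e)$ with a lattice reduct and a monoid reduct in which the conditions $xy\leq z$, $y\leq x\backslash z$ and $x\leq z/y$ are equivalent.
It is \emph{commutative} or \emph{cancellative} if its monoid is, and \emph{integral} if $e$ is its greatest element.
A \emph{chain} is a totally ordered residuated lattice, and a subdirect product of chains is \emph{semilinear}.
Each of these four properties defines a variety.
In the commutative case both residuals are written $x\to y$.
We refer to \cite{GJKO,MPT} for the basic theory.

\emph{From now on we reverse the lattice order}, and $\leq$, $\wedge$, $\vee$ refer to the reversed order.
Commutative algebras are written additively, with unit $0$ and with $a\dm b$ for $b\to a$.
Thus
$$
 a\dm b\leq c\quad\Longleftrightarrow\quad a\leq b+c,
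$$
addition distributes over $\wedge$, and integrality says that $0$ is the least element.
The operation $\dm$ is isotone in its first argument and antitone in its second, and
\begin{equation}\label{eq:laws}
\begin{gathered}
 (a\dm b)\dm c=a\dm(b+c),\qquad
 (a+c)\dm b\leq(a\dm b)+c,\\
 2a\dm2b\leq2(a\dm b).
\end{gathered}
\end{equation}
Cancellativity is equivalent to the identity $(a+b)\dm b=a$.

Commutative residuated lattices have the congruence extension property, and their congruences correspond to their convex subalgebras.
In an integral one, every element $t$ determines a congruence $\theta_t$ whose $0$-class is $\{a:a\leq nt\text{ for some }n\in\N\}$.

A \emph{cancellative hoop} is a commutative integral cancellative residuated lattice satisfying $b+(a\dm b)=a\vee b$.
The variety $\CH$ of cancellative hoops is generated by $\N=\{0,1,2,\dots\}$ with truncated subtraction.
Its only proper subvariety is trivial \cite{Bahls}, and it has AP \cite{MMT}.

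We write $\mathsf V(\mathcal K)$ for the variety generated by $\mathcal K$.
If $\mathcal K$ is a class of commutative chains closed under homomorphic images, subalgebras and ultraproducts, then J\'onsson's Lemma shows that $\mathcal K$ is the class of all chains in $\mathsf V(\mathcal K)$.

\subsection{Amalgamation notions}

A \emph{V-formation} consists of embeddings $\iota_1:\mathbf A\to\mathbf B$ and $\iota_2:\mathbf A\to\mathbf C$.
An \emph{amalgam} of it is an algebra $\mathbf D$ with embeddings of $\mathbf B$ and $\mathbf C$ that agree on $\mathbf A$.
A class has AP if it contains an amalgam of each of its V-formations.
A V-formation is \emph{essential} if every nonzero congruence of $\mathbf C$ has a nonzero restriction to $\iota_2(A)$.
The following criterion is due to Fussner and Santschi \cite[Section~3]{FSsurvey} and rests on \cite{FussnerMetcalfe}.

\begin{lemma}\label{lem:transfer}
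A variety $\mathcal V$ of commutative semilinear residuated lattices, possibly with an additional constant, has AP if and only if every essential V-formation of chains in $\mathcal V$ has a totally ordered amalgam in $\mathcal V$.
\end{lemma}

For the negative results an elementary special case suffices.
Call a V-formation of commutative integral chains \emph{anchored} if some $z\in A$ is mapped to the least nonzero element of both $\mathbf B$ and $\mathbf C$.

\begin{lemma}\label{lem:anchored}
If an anchored V-formation has an amalgam in a semilinear variety $\mathcal V$, then it has a totally ordered amalgam in $\mathcal V$.
\end{lemma}

\begin{proof}
Write the amalgam as a subdirect product of chains and choose a projection $\pi$ that separates $z$ from $0$.
If $\pi$ identified elements $b<b'$ of $\mathbf B$, it would identify $b'\dm b$ with $b\dm b=0$.
This is impossible because $0<z\leq b'\dm b$.
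So $\pi$ is injective on $\mathbf B$, and likewise on $\mathbf C$.
\end{proof}

For a commutative residuated lattice $\mathbf A$, put
$$
 I(\mathbf A)=\{a\in A:a\geq0,\ 0\dm a=0\}.
$$

\begin{lemma}\label{lem:integral-part}
The set $I(\mathbf A)$ is a convex subalgebra and is the largest integral subalgebra of $\mathbf A$.
Hence, if a commutative variety has AP, so does the variety of its integral members.
\end{lemma}

\begin{proof}
The set contains $0$ and is closed under addition by \eqref{eq:laws}.
If $0\leq c\leq a\in I(\mathbf A)$, then $0=0\dm a\leq0\dm c\leq0$, so $c\in I(\mathbf A)$.
For $a,b\in I(\mathbf A)$, the elements $a\wedge b$, $a\vee b$ and $a\dm b$ all lie between $0$ and $a+b$.
Thus $I(\mathbf A)$ is a convex integral subalgebra.
It contains every integral subalgebra, since $0\dm a=0$ holds there.
In particular, if $\mathbf D$ amalgamates integral algebras, so does $I(\mathbf D)$.
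\end{proof}

\subsection{The representation of cancellative chains}

All ordered groups below are totally ordered, and their products carry the lexicographic order with the first factor dominant.
We write $G^+$ for the set of nonnegative elements, and $x\ll y$ if $x\geq0$ and $nx<y$ for all $n\in\N$.

A commutative cancellative chain $\mathbf A$ is a submonoid of its ordered group of differences $G(\mathbf A)$.
Every $g\in G(\mathbf A)$ has a \emph{ceiling}
$$
 \ce g=\min\{a\in A:a\geq g\},
 \qquad\text{namely}\qquad
 \ce{a-b}=a\dm b.
$$
Conversely, a submonoid of an ordered abelian group in which all ceilings exist is a commutative cancellative chain.
This is the totally ordered case of the representation in \cite{MontagnaTsinakis}.
The embeddings of chains are the restrictions of the ordered-group embeddings that commute with ceilings.
An integral chain is a cancellative hoop precisely when $A=G(\mathbf A)^+$.

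If $K_1,\dots,K_n$ are ordered abelian groups, then $K_1^+\times\dots\times K_n^+$ is an integral chain.
The ceiling of $g$ is its \emph{truncation}: the first negative coordinate of $g$, if there is one, and all later coordinates are replaced by $0$.
We denote the chain $\N^n$ by $\mathbf L_n$.

\begin{lemma}\label{lem:blocks}
For $k_1,\dots,k_n\geq1$, the chain $(\Z^{k_1})^+\times\dots\times(\Z^{k_n})^+$ belongs to $\mathsf V(\mathbf L_n)$.
\end{lemma}

\begin{proof}
Let $\Z^*$ be a nonprincipal ultrapower of $\Z$ over $\N$ and choose an infinite $N\in(\Z^*)^+$.
The map $(m_1,\dots,m_k)\mapsto\sum_i m_iN^{k-i}$ embeds the ordered group $\Z^k$ in $\Z^*$.
Applying such a map in each factor commutes with truncation, and so embeds the given chain in an ultrapower of $\mathbf L_n$.
\end{proof}

Finally, for elements of a commutative integral chain we write
$$
 x\lhd s\quad\Longleftrightarrow\quad s\dm x=s.
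$$
In the cancellative case, this says that $A$ has no element in the interval $[s-x,s)$ of $G(\mathbf A)$.

\section{Negative results}\label{sec:negative}

\subsection{The square-root obstruction}

We begin with a standard property of cancellative semilattice-ordered monoids.

\begin{lemma}\label{lem:halving}
In a commutative cancellative residuated lattice, $2a\leq2b$ implies $a\leq b$.
\end{lemma}

\begin{proof}
Put $u=a\wedge b$.
Distributivity gives
$$
 3u=3a\wedge(2a+b)\wedge(a+2b)\wedge3b=u+(2a\wedge2b).
$$
Cancelling $u$, we obtain $2u=2a\wedge2b=2a$.
Since $2u\leq u+a\leq2a$, it follows that $u+a=2a$, and hence $u=a$.
\end{proof}

\begin{theorem}\label{thm:roots}
Let $\mathcal V$ be a variety of commutative cancellative residuated lattices with AP.
Then every integral member of $\mathcal V$ satisfies
\begin{equation}\label{eq:H}
 2a\dm2b=2(a\dm b).
\end{equation}
\end{theorem}

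\begin{proof}
Let $\mathbf A\in\mathcal V$ be integral, let $a,b\in A$, and put $c=2a\dm2b$.
We claim that some extension $\mathbf D\in\mathcal V$ of $\mathbf A$ contains an element $r$ with $2r=c$.
This is clear if $c=0$.
Otherwise the multiples of $c$ are distinct.
Moreover, $nc\dm mc$ equals $(n-m)c$ for $n\geq m$ by cancellativity, and equals $0$ for $n<m$ by integrality.
Hence $n\mapsto nc$ embeds $\N$ in $\mathbf A$.
Amalgamating this embedding with the embedding $n\mapsto2n$ of $\N$ in itself proves the claim.

In $\mathbf D$ we have $2a\leq2b+c=2(b+r)$.
Lemma~\ref{lem:halving} yields $a\leq b+r$, that is, $a\dm b\leq r$.
Therefore $2(a\dm b)\leq c$.
The opposite inequality is part of \eqref{eq:laws}.
\end{proof}

\begin{corollary}\label{cor:T}
No variety of commutative cancellative residuated lattices containing the integral chain $\mathbf T=\N\setminus\{1\}$ has AP.
\end{corollary}

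\begin{proof}
In $\mathbf T$ we have $6\dm4=2$, whereas $2(3\dm2)=2\ce1=4$.
\end{proof}

\subsection{The inserted-level obstruction}

Truncation commutes with doubling, so every $\mathbf L_n$ satisfies \eqref{eq:H}.
These chains lead to a different obstruction.

\begin{theorem}\label{thm:levels}
No variety of semilinear residuated lattices that contains $\mathbf L_n$ for every $n\geq1$ has AP.
\end{theorem}

\begin{proof}
Let $\mathcal V$ be such a variety.
Let $E$ be the lexicographically ordered group of integer sequences $g=(g_0,g_1,\dots)$ such that $g_{i+2}=g_i$ for all large $i$.
Write $\ev(g)$ and $\od(g)$ for the eventual values of $g$ at even and at odd positions.
Let
$$
 A\subseteq E\times\Z,
 \qquad
 B\subseteq E\times\Z\times\Z
$$
be the sets of elements all of whose integer coordinates are nonnegative.
The coordinates are well ordered, and $E$ contains all sequences of finite support.
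Thus $\mathbf A$ and $\mathbf B$ are integral chains, with ceilings given by truncation.

Consider the group homomorphisms
$$
 (g,k,l)\longmapsto(g_0,\dots,g_{n-1},k,l)\in\Z^{n+2}.
$$
For any fixed element and all large $n$, they preserve its sign and commute with its truncation.
They therefore embed $\mathbf B$ in a nonprincipal ultraproduct of the chains $\mathbf L_{n+2}$, and so $\mathbf B\in\mathcal V$.

Define
$$
 \iota_1(g,l)=(g,\ev(g),l),
 \qquad
 \iota_2(g,l)=(g,\od(g),l).
$$
Both maps are ordered-group embeddings.
We check that $\iota_1$ commutes with ceilings; the argument for $\iota_2$ is the same.
If $g$ has a negative coordinate, its truncation $h$ has finite support, and
$$
 \iota_1\ce{(g,l)}=\iota_1(h,0)=(h,0,0)=\ce{\iota_1(g,l)}.
$$
If $g$ has no negative coordinate, then $\ev(g)\geq0$, and on both sides the ceiling merely replaces $l$ by $\max(l,0)$.
Hence $\iota_1,\iota_2:\mathbf A\to\mathbf B$ form a V-formation in $\mathcal V$.
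It is anchored by $z=(0,1)$.

Suppose that it has an amalgam in $\mathcal V$.
By Lemma~\ref{lem:anchored}, it has one that is a chain $\mathbf D$.
If $\mathbf D$ is not commutative, read $s\dm x$ there as $x\backslash s$.
Identify the elements
$$
 a=((1,0,1,0,\dots),0),
 \qquad
 b=((0,1,0,1,\dots),0)
$$
of $\mathbf A$ with their images in $\mathbf D$.
Let $m=(0,1,0)\in B$, and let $m_1,m_2\in D$ be its images under the two embeddings of $\mathbf B$.
In $\mathbf B$, the relation $m\lhd(g,k,0)$ holds exactly when $k=0$.
Consequently
$$
 a\dm m_1<a=a\dm m_2,
 \qquad
 b\dm m_2<b=b\dm m_1.
$$
Since $\dm$ is antitone in its second argument, the first relation excludes $m_1\leq m_2$ and the second excludes $m_2\leq m_1$.
This contradicts totality of the order of $\mathbf D$.
\end{proof}

\subsection{The obstruction without commutativity}

In this subsection we use multiplicative notation, still with the order reversed.
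The argument is a variant of Malcev's quasi-identity for subsemigroups of groups \cite{Malcev}.
The common subalgebra is a free monoid ordered by length and then lexicographically, as in \cite{Bahls}.

\begin{theorem}\label{thm:malcev}
There is a V-formation of integral cancellative chains whose monoid reducts have no amalgam in any cancellative monoid.
\end{theorem}

\begin{proof}
For $k\in\{2,3\}$, let $G_k$ be the group on $\Z\times\Q$ with multiplication
$$
 (n,v)(m,w)=(n+m,v+k^nw).
$$
The lexicographic order is invariant under multiplication on both sides.
Put $x=(1,0)$ and $y=(1,1)$.
A word of length $n$ in $x,y$ has the value $(n,\sum_{i<n}\varepsilon_ik^i)$, where $\varepsilon_i$ is $1$ if the letter in position $i$ is $y$ and is $0$ otherwise.
Distinct words are therefore compared first by length and then by the last position at which they differ.
So $x$ and $y$ generate the same ordered free monoid $A$ in $G_2$ and in $G_3$.

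Form the direct product $\langle\zeta\rangle\times G_k$ with an infinite cyclic group, ordered lexicographically with $\zeta>e$.
Define
\begin{align*}
 B&\subseteq\langle\zeta\rangle\times G_3
 &&\text{as the monoid generated by }A,\ b=\zeta\cdot(0,1),\ b'=\zeta,\\
 C&\subseteq\langle\zeta\rangle\times G_2
 &&\text{as the monoid generated by }A,\ c=\zeta,\ c'=\zeta\cdot(0,\tfrac14).
\end{align*}
In an element $\zeta^j\cdot(n,v)$ of either monoid, $j$ counts the occurrences of the two new generators and $n$ counts those of $x,y$.
Only finitely many elements have a given pair $(j,n)\in\N^2$.
Hence $B$ and $C$ are well ordered, with least element $e$.

The residual $u\backslash w$ is the least $s$ with $us\geq w$.
It exists and is at most $w$, since $uw\geq w$; the same holds for $w/u$.
Thus $\mathbf B$ and $\mathbf C$ are integral cancellative chains.
As $A$ is an initial segment of each, it is a common subalgebra.

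Put $a_0=xx=(2,0)$, $a_1=yx=(2,1)$ and $a_2=xy=(2,k)$.
Direct calculation gives
$$
 ba_0=b'a_1\quad\text{in }\mathbf B,
 \qquad
 a_0c'=a_1c,\quad a_1c'=a_2c\quad\text{in }\mathbf C.
$$
In a monoid amalgam we would have
$$
 ba_1c=ba_0c'=b'a_1c'=b'a_2c.
$$
But $ba_1=\zeta\cdot(2,2)$ and $b'a_2=\zeta\cdot(2,3)$ are distinct in $\mathbf B$.
So the amalgam cannot be cancellative.
\end{proof}

\section{The integral classification}\label{sec:classification}

In this section all chains are commutative, integral and cancellative.

\subsection{Recognizing lexicographic powers}

\begin{lemma}\label{lem:gaps}
Let $\mathbf A$ be a chain satisfying \eqref{eq:H}, and suppose that $x\lhd s$.
\begin{enumerate}[(i)]
\item If $y\in A$ and $y\leq nx$ for some $n$, then $y\lhd s$.
\item If $t,t'\in A$ and $t+t'=ns$ for some $n$, then $x\lhd t$.
\item If $s>0$, then $x\ll s$.
\end{enumerate}
\end{lemma}

\begin{proof}
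By \eqref{eq:laws}, $s\dm nx=s$ for every $n$.
This gives (i) by antitonicity.
It also gives (iii), since $s\leq nx$ would imply $s\dm nx=0$.

For (ii), choose $k$ with $2^k\geq n$ and write $2^ks=t+t''$ with $t''\in A$.
By \eqref{eq:H} we have $2^kx\lhd2^ks$, and hence $x\lhd2^ks$ by (i).
Thus
$$
 t+t''=(t+t'')\dm x\leq(t\dm x)+t''.
$$
Cancellation gives $t\leq t\dm x$, and the opposite inequality always holds.
\end{proof}

\begin{lemma}\label{lem:recognition}
Let $\mathbf A$ be a chain satisfying \eqref{eq:H}.
Suppose that $s_1,\dots,s_n$ are nonzero elements of $A$ with
$$
 s_j\lhd s_1+\dots+s_{j-1}\qquad(2\leq j\leq n).
$$
Then $\mathbf L_n$ embeds in $\mathbf A$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:gaps}(ii) and (iii) give $s_n\ll\dots\ll s_1$.
Hence $\varphi(g)=\sum_ig_is_i$ defines an ordered-group embedding $\Z^n\to G(\mathbf A)$, which maps $\N^n$ into $A$.

Let $g\in\Z^n$ have its first negative coordinate at $j$, and let $h$ be its truncation.
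For some $m\in\N$,
$$
 \varphi(h)-ms_j\leq\varphi(g)\leq\varphi(h).
$$
We have $ms_j\lhd\varphi(h)$.
For $j=1$ this holds because $\varphi(h)=0$.
For $j>1$ it follows from Lemma~\ref{lem:gaps}(i) and (ii), because $\varphi(h)$ is a summand of a multiple of $s_1+\dots+s_{j-1}$.
Taking ceilings in the displayed inequalities gives $\ce{\varphi(g)}=\varphi(h)$.
So $\varphi$ commutes with ceilings.
\end{proof}

\begin{lemma}\label{lem:L2}
If a chain $\mathbf A$ satisfies \eqref{eq:H} and is not a cancellative hoop, then $\mathbf L_2$ embeds in $\mathbf A$.
\end{lemma}

\begin{proof}
Identity \eqref{eq:H} says that $\ce{2g}=2\ce g$ for all $g\in G(\mathbf A)$.
For $u\in A$ and $h\in G(\mathbf A)^+$, it follows that
\begin{equation}\label{eq:doubling}
 \ce{u-h}=u\quad\Longrightarrow\quad\ce{u-2h}=u.
\end{equation}
Indeed, the hypothesis gives $2u=\ce{2u-2h}\leq\ce{u-2h}+u\leq2u$.

Choose $g\in G(\mathbf A)^+\setminus A$ and put
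$$
 s=\ce g,\qquad d=s-g,\qquad x=\ce d.
$$
All three elements are strictly positive.
Applying \eqref{eq:doubling} with $u=x$ and $h=x-d$ gives $\ce{2d-x}=x>0$, so $x<2d$.
Applying it with $u=s$ and $h=d$ gives $\ce{s-2d}=s$.
Hence $\ce{s-x}=s$, that is, $x\lhd s$.
Lemma~\ref{lem:recognition} now applies to $s,x$.
\end{proof}

\subsection{Amalgamation adds a level}

A cancellative hoop can be embedded diagonally in a lexicographic product.
The next proof uses two such embeddings, and positions the factors so that their levels accumulate in a quotient of the amalgam.

\begin{proposition}\label{prop:step}
Let $\mathcal V$ be a variety of commutative integral semilinear cancellative residuated lattices with AP.
If $n\geq2$ and $\mathbf L_n\in\mathcal V$, then $\mathbf L_{n+1}\in\mathcal V$.
\end{proposition}

\begin{proof}
Since $\mathbf L_1$ and $\mathbf L_2$ embed in $\mathbf L_n$, Lemma~\ref{lem:blocks} shows that $\mathcal V$ contains
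$$
 \mathbf A=(\Z^3)^+,
 \qquad
 \mathbf B=\N^{n-1}\times(\Z^3)^+,
 \qquad
 \mathbf C=(\Z^2)^+\times(\Z^4)^+.
$$
Name the standard basis vectors in decreasing order as follows, with semicolons separating the factors:
\begin{align*}
 \mathbf A&:\quad a,\,y,\,z,\\
 \mathbf B&:\quad s_1;\ \dots;\ s_{n-1};\ s_n,\,y,\,z,\\
 \mathbf C&:\quad u,\,v;\ x,\,t,\,w,\,z.
\end{align*}
Define group homomorphisms by
\begin{align*}
 \iota_1(a)&=s_1+\dots+s_n,&\iota_1(y)&=y,&\iota_1(z)&=z,\\
 \iota_2(a)&=u+t,&\iota_2(y)&=v+w,&\iota_2(z)&=z.
\end{align*}
They send $(\alpha,\beta,\gamma)\in\Z^3$ to
$$
 \bigl(\alpha;\dots;\alpha;(\alpha,\beta,\gamma)\bigr)
 \qquad\text{and}\qquad
 \bigl((\alpha,\beta);(0,\alpha,\beta,\gamma)\bigr).
$$
Both are order embeddings, and they map $(\Z^3)^+$ into $B$ and $C$, respectively.
Negative elements have ceiling $0$ in all three chains, so both maps commute with ceilings.
The resulting V-formation is anchored by $z$.

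Let $\mathbf D\in\mathcal V$ be a totally ordered amalgam, supplied by Lemma~\ref{lem:anchored}, and regard $\mathbf B$ and $\mathbf C$ as subalgebras of $\mathbf D$.
Then
$$
 t\ll x<v<v+w=y<s_n<\dots<s_1.
$$
Hence $s_1,\dots,s_n,x$ remain nonzero in the chain $\mathbf D/\theta_t$.
The relations $s_j\lhd s_1+\dots+s_{j-1}$ hold in $\mathbf B$, and $x\lhd u$ holds in $\mathbf C$.
Being equations, they pass to the quotient.
There we also have
$$
 u=u+t=s_1+\dots+s_n.
$$
The quotient satisfies \eqref{eq:H} by Theorem~\ref{thm:roots}.
Lemma~\ref{lem:recognition}, applied to $s_1,\dots,s_n,x$, therefore embeds $\mathbf L_{n+1}$ in $\mathbf D/\theta_t\in\mathcal V$.
\end{proof}

\begin{theorem}\label{thm:classification}
Let $\mathcal V$ be a variety of commutative semilinear cancellative residuated lattices with AP.
Then every integral member of $\mathcal V$ is a cancellative hoop.
In particular, a variety of commutative integral semilinear cancellative residuated lattices has AP if and only if it is trivial or equal to $\CH$.
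\end{theorem}

\begin{proof}
By Lemma~\ref{lem:integral-part}, we may assume that $\mathcal V$ is integral.
Suppose that $\mathcal V\not\subseteq\CH$.
By semilinearity, some chain in $\mathcal V$ is not a cancellative hoop.
Theorem~\ref{thm:roots} and Lemma~\ref{lem:L2} give $\mathbf L_2\in\mathcal V$.
By Proposition~\ref{prop:step}, $\mathcal V$ contains every $\mathbf L_n$, which contradicts Theorem~\ref{thm:levels}.
The last assertion follows because $\CH$ has AP and has no proper nontrivial subvariety.
\end{proof}

\section{Pushouts and compatible gauges}\label{sec:pushouts}

All vector spaces are over $\Q$.
For a prime $p$, let $v_p$ be the $p$-adic valuation and put $|q|_p=2^{-v_p(q)}$, with $|0|_p=0$.
This is a non-archimedean absolute value with rational values.
For a finite set $F$ of primes, let $\Z_F=\Z[1/p:p\in F]$.

\subsection{Systems of gauges}

A \emph{gauge} is a map $\nu$ from an abelian group to an ordered vector space such that
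$$
 \nu(0)=0,\qquad\nu(-a)=\nu(a),\qquad\nu(a+b)\leq\nu(a)+\nu(b).
$$
Its values are nonnegative.
A gauge on a vector space is a \emph{$p$-gauge} if $\nu(qa)=|q|_p\,\nu(a)$ for all $q\in\Q$.

\begin{definition}\label{def:system}
Let $P$ be a set of primes.
Given ordered vector spaces $\Gamma,K$ and a map $\nu:\Gamma\to K$, put
$$
 \nu_p(a)=2\bigl(\nu(a)-\nu(pa)\bigr),
 \qquad
 \nu^F=\nu-\sum_{p\in F}\nu_p
$$
for every prime $p$ and every finite set $F$ of primes.
The triple $(\Gamma,K,\nu)$ is a \emph{$P$-system} if:
\begin{enumerate}[(S1),leftmargin=3em]
\item every $\nu_p$ is a $p$-gauge, and $\nu_p=0$ for $p\notin P$;
\item every $\nu^F$, including $\nu^\varnothing=\nu$, is a gauge.
\end{enumerate}
An \emph{embedding} of $P$-systems is a pair of linear order embeddings commuting with $\nu$.
\end{definition}

Condition (S1) gives $\nu^F(pa)=\nu^F(a)$ for $p\in F$, and $\nu^F(pa)=\nu^F(a)-\frac12\nu_p(a)$ for $p\notin F$.
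Consequently
\begin{equation}\label{eq:remainder}
 \nu^F(qa)\leq\nu^F(a)\qquad(q\in\Z_F).
\end{equation}
If $F$ is the set of prime divisors of $n\geq1$, we also obtain
\begin{equation}\label{eq:root-value}
 \nu(a/n)=\nu^F(a)+\sum_{p\in F}|1/n|_p\,\nu_p(a).
\end{equation}
Thus $\nu(a/n)$ is a rational combination of $\nu(a)$ and the values $\nu(pa)$, $p\in F$, with coefficients depending only on $n$.
Two extensions of a system can therefore never disagree about a root.

\subsection{Amalgamation of systems}

The order on the pushout below is obtained as in the one-layer case of the construction in \cite{Jenei}.
The gauges are extended by the familiar formula for amalgamating seminorms.
The required infima need not exist in $K$, so we work with finite sets of generators and then take an ultrapower.

\begin{proposition}\label{prop:systems}
For every set $P$ of primes, the class of $P$-systems has AP.
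\end{proposition}

\begin{proof}
Let $(\Gamma_0,K_0)$ carry a common subsystem of $P$-systems on $(\Gamma_1,K_1)$ and $(\Gamma_2,K_2)$.
Form the vector-space pushout $\Gamma=\Gamma_1+\Gamma_2$, in which $\Gamma_1\cap\Gamma_2=\Gamma_0$.
If $a_i\in\Gamma_i^+$ and $a_1+a_2=0$, then $a_1=-a_2$ lies in $\Gamma_0$ and is both nonnegative and nonpositive, so $a_1=a_2=0$.
Hence $\Gamma_1^++\Gamma_2^+$ is the cone of a partial group order.
Every partial order on a torsion-free abelian group extends to a total group order \cite{Fuchs}, and we fix such an extension.
In the same way, amalgamate $K_1$ and $K_2$ over $K_0$ in an ordered vector space $K'$.
The given maps $\nu$, $\nu_p$ and $\nu^F$ are now well defined from $\Gamma_1\cup\Gamma_2$ to $K'$.

Consider the pairs $\lambda=(X,F)$, where $X$ is a finite subset of $\Gamma_1\cup\Gamma_2$ and $F$ is a finite set of primes.
For $p\in F$ and $u$ in the $\Q$-span of $X$, put
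$$
 \mu_p^\lambda(u)=\min\Bigl\{\sum_{x\in X}|q_x|_p\,\nu_p(x):u=\sum_{x\in X}q_xx,\ q_x\in\Q\Bigr\}.
$$
To see that the minimum exists, suppose that the support of a representation $(q_x)$ carries a nontrivial relation $\sum r_xx=0$.
Among the $x$ with $r_x\neq0$, choose $x_0$ minimizing $|q_x/r_x|_p$, and replace each $q_x$ by $q_x-r_xq_{x_0}/r_{x_0}$.
The support shrinks, and by the ultrametric inequality no $|q_x|_p$ increases.
It therefore suffices to consider representations with linearly independent support, and there are finitely many of these.
Adding and scaling representations shows that $\mu_p^\lambda$ is a $p$-gauge.
It vanishes if $p\notin P$.

For $u$ in the $\Z_F$-span of $X$, put
$$
 \rho^\lambda(u)=\min\Bigl\{\sum_{x\in Y}\nu^F(x):Y\subseteq X,\ u\in\sum_{x\in Y}\Z_Fx\Bigr\}.
$$
This is a gauge, as one sees by taking unions of the sets $Y$.
It satisfies $\rho^\lambda(pu)=\rho^\lambda(u)$ for $p\in F$.

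We claim that
\begin{equation}\label{eq:restriction}
 \mu_p^\lambda(u)=\nu_p(u),
 \qquad
 \rho^\lambda(u)=\nu^F(u)
 \qquad(u\in X,\ p\in F).
\end{equation}
The trivial representation gives $\leq$ in both cases.
For the converse, assume by symmetry that $u\in\Gamma_1$, and let $u=\sum_xq_xx$.
The element $w=\sum_{x\notin\Gamma_1}q_xx$ belongs to $\Gamma_1\cap\Gamma_2=\Gamma_0$.
Computing first in $\Gamma_1$ and then in $\Gamma_2$, we get
$$
 \nu_p(u)\leq\sum_{x\in X\cap\Gamma_1}|q_x|_p\,\nu_p(x)+\nu_p(w)\leq\sum_{x\in X}|q_x|_p\,\nu_p(x).
$$
If the coefficients lie in $\Z_F$ and vanish outside $Y$, the same two steps and \eqref{eq:remainder} give $\nu^F(u)\leq\sum_{x\in Y}\nu^F(x)$.
This proves \eqref{eq:restriction}.

On the $\Z_F$-span of $X$, define
$$
 \omega^\lambda=\rho^\lambda+\sum_{p\in F}\mu_p^\lambda.
$$
Then $2(\omega^\lambda(u)-\omega^\lambda(pu))=\mu_p^\lambda(u)$ for $p\in F$.
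For every $F_0\subseteq F$, the map $\omega^\lambda-\sum_{p\in F_0}\mu_p^\lambda$ is a sum of gauges and hence a gauge.
By \eqref{eq:restriction}, $\omega^\lambda$ agrees with $\nu$ on $X$.

The pairs $\lambda$ are directed by inclusion.
Choose an ultrafilter on them containing every principal up-set, and let $K\supseteq K'$ be the corresponding ultrapower of $K'$.
For each $u\in\Gamma$, the value $\omega^\lambda(u)$ is defined for all large $\lambda$; let $\omega(u)\in K$ be the class of this family.
Each instance of (S1) and (S2) involves finitely many vectors and primes, and so holds for all large $\lambda$.
Thus $(\Gamma,K,\omega)$ is a $P$-system, and it extends both given systems.
\end{proof}

\section{The non-integral positive theorem}\label{sec:positive}

\begin{definition}
The \emph{epigraph} of a $P$-system $S=(\Gamma,K,\nu)$ is the submonoid
$$
 \Epi(S)=\{(a,k)\in\Gamma\times K:k\geq\nu(a)\}.
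$$
It is a commutative cancellative chain with group of differences $\Gamma\times K$ and ceilings
$$
 \ce{(a,k)}=(a,\max(k,\nu(a))).
$$
Let $\mathcal C_P$ be the class of chains embeddable in the epigraph of a $P$-system, and put $\mathcal V_P=\mathsf V(\mathcal C_P)$.
\end{definition}

An embedding of systems induces an embedding of their epigraphs.
Write $x'=0\dm x$.
For $x=(a,k)$ in an epigraph,
\begin{equation}\label{eq:negation}
 x'=(-a,\nu(a)),
 \qquad
 x''=(a,\nu(a)).
\end{equation}

\begin{lemma}\label{lem:closure}
The chains in $\mathcal V_P$ are exactly the members of $\mathcal C_P$.
\end{lemma}

\begin{proof}
The class $\mathcal C_P$ is closed under subalgebras.
It is closed under ultraproducts because (S1) and (S2) are first-order conditions and epigraphs commute with ultraproducts.
For homomorphic images, the congruence extension property allows us to consider only quotients of a full epigraph $\Epi(\Gamma,K,\nu)$.

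Such a quotient is a cancellative chain, so the quotient map extends to an order-preserving surjection of the groups of differences.
Its kernel is a convex subgroup of $\Gamma\times K$.
It therefore has the form $\{0\}\times K_0$ or $\Gamma_0\times K$ for a convex subspace $K_0$ or $\Gamma_0$.
As an ordered monoid, and hence as a residuated lattice, the quotient is then
$$
 \Epi(\Gamma,K/K_0,\bar\nu)
 \qquad\text{or}\qquad
 \Epi(\Gamma/\Gamma_0,\{0\},0),
$$
where $\bar\nu$ is $\nu$ followed by the projection.
Both triples are $P$-systems, since (S1) and (S2) consist of linear equations and non-strict linear inequalities between values of $\nu$.
J\'onsson's Lemma completes the proof.
\end{proof}

\begin{lemma}\label{lem:recovery}
Let $f_i:\mathbf A\to\Epi(S_i)$, $i=1,2$, be embeddings into epigraphs of $P$-systems.
There are a $P$-system $S_0$, embeddings $S_0\to S_i$, and an embedding $\mathbf A\to\Epi(S_0)$ through which both $f_i$ factor by the induced maps.
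\end{lemma}

\begin{proof}
Write $S_i=(\Gamma_i,K_i,\nu^{(i)})$, and let $W$ be the ordered divisible hull of $G(\mathbf A)$.
Each $f_i$ extends to a linear order embedding $W\to\Gamma_i\times K_i$.
For $x\in A$, define elements of $W$ by
$$
 \gamma(x)=\tfrac12(x''-x'),
 \qquad
 \kappa(x)=x-\gamma(x).
$$
If $f_i(x)=(a,k)$, then \eqref{eq:negation} gives
\begin{equation}\label{eq:splitting}
 f_i\gamma(x)=(a,0),
 \qquad
 f_i\kappa(x)=(0,k),
 \qquad
 f_i\kappa(x')=(0,\nu^{(i)}(a)).
\end{equation}
Let $\Gamma_0$ and $K_0$ be the spans of $\gamma(A)$ and $\kappa(A)$.
It follows that $W$ is the lexicographic product $\Gamma_0\times K_0$, and that $f_i$ is the product of order embeddings $g_i:\Gamma_0\to\Gamma_i$ and $h_i:K_0\to K_i$.

By \eqref{eq:splitting}, $\gamma$ is additive and $\gamma(x')=-\gamma(x)$.
Hence $\gamma(A)$ is a subgroup, and every $a\in\Gamma_0$ has the form $\gamma(x)/n$.
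Moreover, for every $m\geq1$,
$$
 \nu^{(i)}\bigl(m\,g_i\gamma(x)\bigr)=h_i\kappa\bigl((mx)'\bigr).
$$
Formula \eqref{eq:root-value} now provides an element $\nu^{(0)}(a)\in K_0$, independent of $i$, such that
$$
 \nu^{(i)}(g_ia)=h_i\nu^{(0)}(a)\qquad(i=1,2).
$$
Thus $S_0=(\Gamma_0,K_0,\nu^{(0)})$ is a $P$-system embedded in $S_i$ by $(g_i,h_i)$.
The inclusion $A\subseteq W$ is the required embedding into $\Epi(S_0)$.
\end{proof}

\begin{theorem}\label{thm:continuum}
For every set $P$ of primes, the variety $\mathcal V_P$ has AP, and different sets give different varieties.
Hence there are $2^{\aleph_0}$ varieties of commutative semilinear cancellative residuated lattices with AP.
\end{theorem}

\begin{proof}
Take a V-formation of chains in $\mathcal V_P$.
By Lemma~\ref{lem:closure}, its targets embed in epigraphs $\Epi(S_1)$ and $\Epi(S_2)$.
Lemma~\ref{lem:recovery} yields a V-formation $S_0\to S_1$, $S_0\to S_2$ of $P$-systems, which has an amalgam $S$ by Proposition~\ref{prop:systems}.
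Then $\Epi(S)$ amalgamates the original chains.
Lemma~\ref{lem:transfer} shows that $\mathcal V_P$ has AP.

By \eqref{eq:negation}, the identity
$$
 (px)'+(px)''=x'+x''
$$
holds in an epigraph exactly when $\nu_p=0$.
It therefore holds in $\mathcal V_P$ if $p\notin P$.
If $p\in P$, it fails in the epigraph of the $P$-system $(\Q,\Q,|\cdot|_p)$.
So $\mathcal V_P$ determines $P$.
\end{proof}

\section{Variety-level and logical consequences}\label{sec:consequences}

\begin{corollary}\label{cor:eight}
None of the eight varieties of residuated lattices defined by cancellativity together with a subset of
$$
 \{\text{commutativity},\ \text{integrality},\ \text{semilinearity}\}
$$
has AP.
The logics of the four commutative ones lack deductive interpolation.
\end{corollary}

\begin{proof}
The commutative varieties contain $\mathbf T$, so Corollary~\ref{cor:T} applies.
The other four contain the V-formation of Theorem~\ref{thm:malcev}.
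The last assertion follows from the equivalence of AP and deductive interpolation for commutative varieties \cite{MMT}.
\end{proof}

The case of semilinearity alone is the result of \cite{GLT} mentioned in the introduction.
Theorem~\ref{thm:classification} also restricts the structure of non-integral algebras.

\begin{corollary}\label{cor:structure}
Let $\mathbf A$ belong to a variety of commutative semilinear cancellative residuated lattices with AP.
Then $I(\mathbf A)$ is a cancellative hoop and $\mathbf A/I(\mathbf A)$ is an abelian lattice-ordered group.
\end{corollary}

\begin{proof}
The first assertion is contained in Theorem~\ref{thm:classification}.
For $x\in A$ we have $x+x'\geq0$ and $0\dm(x+x')=x'\dm x'=0$.
Thus $x+x'\in I(\mathbf A)$, and every element of the quotient is invertible.
\end{proof}

For a commutative integral cancellative chain $\mathbf S$, let $\mathbf S_\bot$ be obtained by adjoining an absorbing element $\bot$, which interprets the falsum and is least in the original lattice order.
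The variety of $\PMTL$-algebras is semilinear, and its nontrivial chains are exactly the algebras $\mathbf S_\bot$ \cite{Horcik,MNH}.
Trivial $\mathbf S$ gives the two-element Boolean algebra, and the chains $\mathbf S_\bot$ with $\mathbf S\in\CH$ generate the variety of product algebras.

\begin{corollary}\label{cor:pmtl}
The nontrivial varieties of $\PMTL$-algebras with AP are precisely those of Boolean algebras and of product algebras.
Equivalently, the consistent axiomatic extensions of $\PMTL$ with deductive interpolation are classical logic and product logic.
\end{corollary}

\begin{proof}
Both varieties have AP; for product algebras see \cite{Montagna}.
Conversely, let $\mathcal V$ be a nontrivial variety of $\PMTL$-algebras with AP, and put $\mathcal K=\{\mathbf S:\mathbf S_\bot\in\mathcal V\}$.
The construction $\mathbf S\mapsto\mathbf S_\bot$ preserves embeddings and surjections and commutes with ultraproducts.
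Hence $\mathcal K$ is the class of chains of $\mathsf V(\mathcal K)$.

The congruences of $\mathbf S_\bot$ are the total congruence and those induced by congruences of $\mathbf S$.
An essential V-formation in $\mathcal K$ therefore remains essential when $\bot$ is adjoined.
By Lemma~\ref{lem:transfer}, the latter V-formation has an amalgam $\mathbf D_\bot\in\mathcal V$.
Embeddings preserve $\bot$, so $\mathbf D\in\mathcal K$ amalgamates the original one.
A second application of Lemma~\ref{lem:transfer} shows that $\mathsf V(\mathcal K)$ has AP.
By Theorem~\ref{thm:classification}, it is trivial or equal to $\CH$.
Since $\mathcal V$ is generated by its chains, it is the variety of Boolean algebras or that of product algebras.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For commutative integral semilinear algebras, cancellativity and amalgamation together force the hoop law.
Square roots impose homogeneity of the residual, and amalgamation then builds lexicographic levels without bound.
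Once infinitely many levels are available, two extensions can insert incomparable ones.
This leaves one nontrivial variety with AP, and two consistent extensions of $\PMTL$ with deductive interpolation.

In a non-integral variety with AP, the integral part of each algebra is still a cancellative hoop.
The interaction of that hoop with the group quotient can nevertheless vary, and $p$-adic gauges give continuum many possibilities.
We have not shown that these examples exhaust the non-integral case.
Nor have we classified the varieties with AP when semilinearity or commutativity is omitted; there our results are the necessary condition of Theorem~\ref{thm:roots}, the obstruction of Theorem~\ref{thm:levels}, and the failures in Corollary~\ref{cor:eight}.

\end{document}
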